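\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Instability of Laplace's liquid rings of Saturn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a ring of ideal self-gravitating liquid which rotates uniformly around a central mass. In the rotating frame it is an equilibrium of the free-boundary Euler--Poisson system
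\[
\p_t v+v\cdot\nabla v+2\omega\, e_z\times v+\nabla(p-\Phi)=0,
\qquad \div v=0,
\]
where $\Phi$ is the sum of the gravitational and centrifugal potentials. Laplace found such rings, with nearly elliptic cross-section, and Maxwell argued from an approximate model that they break up. We prove that they are unstable for every aspect ratio of the ellipse, once the radius $R$ of the ring is large compared with the cross-section. More precisely, each azimuthal number $m$ in a window of length proportional to $R$ carries exactly one growing mode, with a growth rate bounded away from zero as $R\to\infty$. The largest unstable azimuthal number is $(k_1+o(1))R$, where $k_1$ is determined by a static problem. The rings are also nonlinearly unstable in the sense of Lyapunov. The Coriolis force is not assumed to be small. The proof finds a real eigenvalue of a straight liquid cylinder in a tidal field and continues it to the ring.
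\end{abstract}

\section{Introduction}

Laplace \cite{Laplace} proposed that a ring of Saturn is a homogeneous liquid in uniform rotation. He showed that, in the limit of a thin ring, self-attraction balances the tide of the planet when the cross-section is an ellipse. Kowalevskaya \cite{Kowalewsky} computed the next approximation. Poincar\'e \cite{Poincare} and Dyson \cite{Dyson} expanded the rings without a central body, and rigorous constructions of thin rings go back to Lichtenstein \cite{Lichtenstein}. See \cite{HP,AP} for modern expansions and computations.

The stability of a fluid ring was one of the questions set for the Adams Prize of 1856. For Laplace's rings it reads as follows.

\begin{verse}
{\it Linearize the equations of motion of the liquid, with its free surface and its self-attraction, at a thin ring.

Is there a solution which grows exponentially in time?}
\end{verse}

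Maxwell \cite{Maxwell} answered that there is. His argument rests on a simplified model, with forces taken from an infinite flat stratum; it was reexamined in \cite{CookFranklin}. Dyson \cite{Dyson} found, by formal expansion, that a ring without a central body is unstable to long beaded waves. The corresponding limit problem, a circular cylinder at rest, was solved explicitly by Chandrasekhar and Fermi \cite{CF}. With a central mass, the closest results are those of Goodman and Narayan \cite{GN} and of \cite{ATC}, where unstable modes are computed for slender tori of constant specific angular momentum. Among rigorous results on self-gravitating fluids we mention \cite{LinWang}, on axisymmetric perturbations of rotating gaseous stars, and \cite{HaoMiao}, on liquid stars at rest. We know of no proof that an exact liquid ring has a growing mode.

The difficulty is the Coriolis force. In Laplace's rings it stays comparable to self-attraction, however thin the ring. It is easy to find deformations which lower the potential energy, but rotation may stabilize them. It does so for a rapidly rotating sheet \cite{GLB}, and for Maxwell's own ring of light satellites. Moreover, eigenvalues have to emerge from $\lambda=0$, which lies inside the spectrum of the inertial waves.

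In this paper we show that Maxwell's conclusion is correct for Laplace's rings of every aspect ratio. We also locate the short-wave end of the instability and prove nonlinear instability.

Our approach is to choose the wavelength so that the potential energy of the limiting cylinder has exactly one negative direction. The spectral problem then reduces to one scalar equation $F(\lambda)=0$, and a reflection symmetry makes $F$ real for $\lambda>0$. We show that $F(+\infty)=1$ and $F(0+)=-1$. The second limit holds because a steady linear flow must follow the lines of constant depth, and these run along the ring. Several ideas here are borrowed. That an odd number of negative directions cannot be stabilized gyroscopically is the principle of Thomson and Tait \cite{TT}. The sign change of a dispersion function is used as in \cite{PW}, and a wave number near the critical one is chosen as in \cite{RT}. The constraint on steady rotating flows is classical \cite{Greenspan}.

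The results are stated in Section~\ref{sect-results}. Section~\ref{sect-cylinder} treats the cylinder, and Section~\ref{sect-rings} the asymptotics and existence of thin rings. Theorem~\ref{thm-linear} is proved in Section~\ref{sect-linear} and Theorem~\ref{thm-nonlinear} in Section~\ref{sect-nonlinear}.

\section{Main result}
\label{sect-results}

We choose units in which the density is $1$ and the gravitational constant is $1/4\pi$. Let $(r,\theta,z)$ be cylindrical coordinates of $X\in\R^3$, and let $Jv=e_z\times v$. In the frame rotating with angular velocity $\omega\ge0$, the liquid occupies a domain $\Omega(t)$ and obeys
\begin{equation}\label{euler}
\p_t v+v\cdot\nabla v+2\omega Jv+\nabla(p-\Phi_{\Omega(t)})=0,
\qquad \div v=0.
\end{equation}
The boundary moves with the liquid, $p=0$ on it, and
\[
\Phi_\Omega(X)=\int_\Omega\frac{dX'}{4\pi|X-X'|}+\frac{M}{4\pi|X|}+\frac{\omega^2r^2}{2},
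\]
where $M\ge0$ is the central mass. We write $r=R+x$ and $\xi=(x,z)$.

\begin{definition}
A \emph{ring} of radius $R$ is a solid of revolution $\Omega=\{\xi\in D'\}$, together with values of $M$ and $\omega$, such that $\Phi_\Omega$ equals a constant $C$ on $\p\Omega$. Here $D'\subset\R^2$ is a bounded $C^1$ domain whose closure lies in $\{x>-R\}$.
\end{definition}

A ring is a solution of \eqref{euler} with $v=0$ and pressure $P=\Phi_\Omega-C$. Let $n$ be the outer normal and $g=-\p_nP$. If $\eta$ denotes the normal displacement of the boundary and $\psi=p-\Phi_{\Omega(t)}+C$, the linearization of \eqref{euler} is
\begin{equation}\label{lin}
\begin{aligned}
&\p_tv+2\omega Jv+\nabla\psi=0,\quad \div v=0 &&\text{in }\Omega,\\
&\p_t\eta=v\cdot n,\quad \psi=g\eta-S\eta &&\text{on }\p\Omega,
\end{aligned}
\end{equation}
where $S$ is the single layer operator with kernel $1/(4\pi|X-X'|)$. A \emph{growing mode} with azimuthal number $m$ is a nonzero solution $(v,\psi,\eta)\in L^2(\Omega)\times H^1(\Omega)\times L^2(\p\Omega)$ whose cylindrical components are proportional to $e^{\lambda t+im\theta}$, with $\Re\lambda>0$.

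\begin{definition}\label{def-section}
A \emph{Laplace section} is a bounded $C^2$ domain $D=\{|x|<a,\ |z|<h(x)\}$ with two properties.
\begin{enumerate}
\item The function $h\in C^1(-a,a)$ is positive and even, and $h'\ne0$ almost everywhere.
\item For some $\tau\ge0$ and $C_D\in\R$, the function
\begin{equation}\label{PD}
P_D(\xi)=-\frac1{2\pi}\int_D\log|\xi-\xi'|\,d\xi'+\frac\tau2(3x^2-z^2)-C_D
\end{equation}
vanishes on $\p D$.
\end{enumerate}
A ring is \emph{$\delta$-close to $D$} if $R>1/\delta$ and $D'=\Theta(D)$ for a diffeomorphism $\Theta$ of $\R^2$ with $\norm{\Theta-\mathrm{id}}_{C^1}<\delta$.
\end{definition}

Every ellipse $x^2/a^2+z^2/b^2<1$ with $a\ge b$ is a Laplace section; see \eqref{ellipse}. These are the cross-sections found by Laplace.

\begin{theorem}\label{thm-linear}
Let $D$ be a Laplace section. There are numbers $0\le k_2<k_1$ and a continuous function $\Lambda:(k_2,k_1)\to(0,\infty)$ with the following property. For every compact $K\subset(k_2,k_1)$ and every $\nu>0$ there is $\delta>0$ such that, for every ring which is $\delta$-close to $D$:
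\begin{enumerate}
\item each integer $m$ with $|m|/R\in K$ carries exactly one growing mode, up to a constant factor, and its eigenvalue satisfies
\[
|\lambda-\Lambda(|m|/R)|<\nu;
\]
\item there are no growing modes with $|m|\ge(k_1+\nu)R$.
\end{enumerate}
\end{theorem}

For the nonlinear statement, a state near the ring is described by a pair $\zeta=(u,\eta)$. Here $\eta$ is the normal displacement of the boundary and $u$ is the velocity pulled back to $\Omega$; see \eqref{piola}. We put $\norm{\zeta}_s=\norm{u}_{H^s(\Omega)}+\norm{\eta}_{H^s(\p\Omega)}$.

\begin{theorem}\label{thm-nonlinear}
Let $D$ be a Laplace section and let $s\ge17$. Every ring sufficiently close to $D$ is smooth and is Lyapunov unstable in $H^s$. More precisely, there are $c,C>0$, depending on the ring and on $s$, such that for every small $\delta>0$ there is a smooth initial state with $\norm{\zeta(0)}_s\le C\delta$ for which no smooth solution of \eqref{euler} satisfies
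\[
\norm{\zeta(t)}_s\le1\quad\text{and}\quad\norm{\zeta(t)}_0\le c
\qquad\text{for all }0\le t\le C\log(1/\delta).
\]
\end{theorem}

\begin{remark}
Proposition~\ref{prop-existence} provides rings of every large radius converging to the ellipse, for all ratios $a/b>1$ outside a discrete set. We include its short proof to have the convergence in the form used here, and claim no novelty for existence. The theorems themselves apply to all nearby rings, however they are obtained, and at all ratios $a/b\ge1$. The rings are not assumed to be symmetric in $x$.
\end{remark}

\begin{remark}
The number $k_1$ is the wave number at which the potential energy of the cylinder loses positivity (Lemma~\ref{lemma-k1}). Thus the Coriolis force does not move the short-wave end of the instability.
\end{remark}

\begin{remark}
For the disc of radius $a$ one has $\tau=0$ and $k_2=0$, and
\[
\Lambda(k)^2=ka\,\frac{I_1(ka)}{I_0(ka)}\Big(I_0(ka)K_0(ka)-\frac12\Big),
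\]
which is the dispersion relation of \cite{CF}. In this case Theorem~\ref{thm-linear} justifies Dyson's beaded instability.
\end{remark}

\begin{remark}
In \eqref{euler} the central mass is held fixed. A mode with $|m|\ge2$ exerts no force at the origin, so Theorem~\ref{thm-linear} also holds when the central mass is free to move.
\end{remark}

\begin{remark}
We do not treat thick rings, differential rotation, or limiting cross-sections which are not symmetric in $x$. The thinness required depends on $D$. Theorem~\ref{thm-nonlinear} does not say which of the two bounds fails first, and it allows the solution to lose smoothness.
\end{remark}

\section{Liquid cylinder in a tidal field}
\label{sect-cylinder}

As $R\to\infty$, a ring is replaced by the cylinder $\{\xi\in D,\ y\in\R\}$, with pressure $P_D$, in a frame rotating with angular velocity $\omega=\sqrt\tau$. We fix a Laplace section $D$. Vectors are written in the order $(x,y,z)$, so that $Jv=(-v_2,v_1,0)$.

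\subsection*{Equilibria}

Inside the ellipse with semi-axes $a\ge b$, the logarithmic potential in \eqref{PD} equals $-(bx^2+az^2)/(2(a+b))$ up to a constant. Hence the ellipse is a Laplace section, with
\begin{equation}\label{ellipse}
\tau=\frac{ab(a-b)}{(a+b)(3a^2+b^2)},\qquad
P_D=\frac{ab\,c_*}{2}\Big(1-\frac{x^2}{a^2}-\frac{z^2}{b^2}\Big)\ \text{ in }D,
\qquad
c_*=\frac{ab(3a+b)}{(a+b)(3a^2+b^2)}.
\end{equation}

\begin{lemma}\label{lemma-g}
For any Laplace section, $g=-\p_nP_D$ is continuous, positive and even in $x$.
\end{lemma}

\begin{proof}
The function $P_D\in C^1(\R^2)$ is even in $x$. Integration by parts gives
\[
\int_DP_D=-\int_Dz\,\p_zP_D
=\frac1{4\pi}\int_D\!\int_D\frac{(z-z')^2}{|\xi-\xi'|^2}\,d\xi\,d\xi'+\tau\int_Dz^2>0.
\]
Since $-\Delta P_D=1-2\tau$ is constant in $D$ and $P_D=0$ on $\p D$, this constant is positive. Hopf's lemma gives $g>0$.
\end{proof}

\subsection*{Linearization at a cylinder}

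We set up the mode problem in a form which will also cover rings. The data are a bounded $C^1$ domain $D'$, numbers $k>0$, $\omega\ge0$, $\eps\ge0$ with $w=1+\eps x>0$ on $\overline{D'}$, and a bounded self-adjoint operator $Q$ on $L^2(\p D',w\,ds)$. The inner product of this space is denoted by $\langle\cdot,\cdot\rangle$. Let
\[
\nabla_k\psi=(\p_x\psi,\ ik\psi/w,\ \p_z\psi).
\]
A growing mode is a nonzero triple $(v,\psi,\eta)\in L^2(D')^3\times H^1(D')\times L^2(\p D')$ such that, for some $\lambda$ with $\Re\lambda>0$,
\begin{equation}\label{mode}
(\lambda+2\omega J)v+\nabla_k\psi=0,\qquad
\psi|_{\p D'}=Q\eta,\qquad
\int_{D'}v\cdot\overline{\nabla_k\varphi}\,w\,d\xi=\lambda\langle\eta,\varphi\rangle
\quad\forall\varphi\in H^1(D').
\end{equation}
The last equation combines incompressibility with the kinematic boundary condition. Modes of the cylinder proportional to $e^{\lambda t+iky}$ correspond to
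\begin{equation}\label{cyl}
D'=D,\qquad\eps=0,\qquad\omega=\sqrt\tau,\qquad Q=Q_k:=g-S_k,
\end{equation}
where $S_k$ is the operator on $L^2(\p D)$ with kernel $\frac1{2\pi}K_0(k|\xi-\xi'|)$.

Put $B(\lambda)=(\lambda+2\omega J)^{-1}$. Since $J$ is real and skew-symmetric,
\[
\Re\big(B(\lambda)V\cdot\bar V\big)=\Re\lambda\,|B(\lambda)V|^2\ge\frac{\Re\lambda}{(|\lambda|+2\omega)^2}|V|^2 .
\]
As $k>0$, the norm $\norm{\nabla_k\chi}_{L^2}$ is equivalent to the norm of $H^1$. By the Lax--Milgram lemma, for $\Re\lambda>0$ and $\eta\in L^2(\p D')$ there is a unique $\chi\in H^1(D')$ with
\begin{equation}\label{defZ}
\int_{D'}B(\lambda)\nabla_k\chi\cdot\overline{\nabla_k\varphi}\,w\,d\xi=\langle\eta,\varphi\rangle
\qquad\forall\varphi\in H^1(D').
\end{equation}
Define $Z(\lambda)\eta=\chi|_{\p D'}$. The operator $Z(\lambda)$ is bounded and analytic in $\lambda$, and $\Re\langle Z(\lambda)\eta,\eta\rangle\ge0$. In \eqref{mode} one has $\psi=-\lambda\chi$, so growing modes correspond to nonzero solutions of
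\begin{equation}\label{pencil}
\big(Q+\lambda Z(\lambda)\big)\eta=0.
\end{equation}

The next lemma is the standard bound on the number of growing modes by the Morse index of the energy; compare \cite{LinZeng}.

\begin{lemma}\label{lemma-count}
If $Q$ is positive definite, there are no growing modes. If $Q$ is invertible and its negative spectral subspace is one-dimensional, there is at most one growing mode, up to a constant factor.
\end{lemma}

\begin{proof}
Let $(v_i,\psi_i,\eta_i)$, $i=1,2$, be growing modes with eigenvalues $\lambda_i$. Multiply the first equation in \eqref{mode} for $v_1$ by $\bar v_2w$, and the conjugate equation for $v_2$ by $v_1w$. Add, integrate, and use the last equation with $\varphi=\psi_1,\psi_2$. The Coriolis terms cancel, and
\[
(\lambda_1+\bar\lambda_2)\Big(\int_{D'}v_1\cdot\bar v_2\,w\,d\xi+\langle Q\eta_1,\eta_2\rangle\Big)=0.
\]
Hence the energy $\int|v|^2w+\langle Q\eta,\eta\rangle$ vanishes on the span of all growing modes. It is positive definite on the pairs $(v,\eta)$ with $\eta$ orthogonal to the negative subspace of $Q$. These pairs form a subspace of codimension $0$ in the first case and $1$ in the second.
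\end{proof}

\begin{lemma}\label{lemma-k1}
There are $0\le k_2<k_1$ such that $Q_k$ is positive definite for $k>k_1$, while for $k\in(k_2,k_1)$ it is invertible and its negative spectral subspace is one-dimensional.
\end{lemma}

\begin{proof}
Write $Q_k=g^{1/2}(1-A_k)g^{1/2}$ with $A_k=g^{-1/2}S_kg^{-1/2}$. The operator $A_k$ is Hilbert--Schmidt, nonnegative, and norm continuous in $k>0$. Let $\beta_1(k)\ge\beta_2(k)$ be its two largest eigenvalues. Its kernel is strictly positive, so by the Perron--Frobenius theorem \cite[Theorem XIII.43]{RS} the eigenvalue $\beta_1$ is simple and has a positive eigenfunction.

The kernel is strictly decreasing in $k$, hence so is $\beta_1$. Off the diagonal the kernel tends to $\infty$ as $k\to0$ and to $0$ as $k\to\infty$. By monotone and dominated convergence, $\beta_1$ has the same limits. Thus $\beta_1(k_1)=1$ for a unique $k_1$, and $\beta_2(k_1)<1$. Let $k_2\ge0$ be the smallest number such that $\beta_2<1$ on $(k_2,k_1]$.
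\end{proof}

\subsection*{Unstable eigenvalue of the cylinder}

We first exclude steady flows.

\begin{lemma}\label{lemma-steady}
Let $\eps=0$, $k>0$ and $\omega\ge0$. Suppose that $V\in L^2(D)^3$ and $\psi\in H^1(D)$ satisfy
\[
2\omega JV=\nabla_k\psi,\qquad\int_DV\cdot\overline{\nabla_k\varphi}\,d\xi=0\quad\forall\varphi\in H^1(D).
\]
Then $\psi=0$.
\end{lemma}

\begin{proof}
If $\omega=0$, then $ik\psi=0$. Let $\omega>0$. Then $\p_z\psi=0$, so $\psi=\psi(x)\in H^1_{\rm loc}(-a,a)$, and
\[
V_1=\frac{ik\psi}{2\omega},\qquad V_2=-\frac{\psi'}{2\omega}.
\]
Taking $\varphi=\varphi(x)\in C_c^\infty(-a,a)$, we get
\[
0=\frac{ik}{\omega}\int_{-a}^ah\,(\psi\bar\varphi'+\psi'\bar\varphi)\,dx
=-\frac{ik}{\omega}\int_{-a}^ah'\psi\bar\varphi\,dx.
\]
Thus $h'\psi=0$ almost everywhere, and so $\psi=0$.
\end{proof}

\begin{proposition}\label{prop-cylinder}
For each $k\in(k_2,k_1)$, the problem \eqref{mode}, \eqref{cyl} has exactly one growing mode, up to a constant factor. Its eigenvalue $\Lambda(k)$ is real and positive.
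\end{proposition}

\begin{proof}
Uniqueness follows from Lemmas~\ref{lemma-count} and~\ref{lemma-k1}. Let $Q_ke=-\mu e$, with $\mu>0$ and $\norm e=1$. The operator
\[
Q_+=Q_k+2\mu\langle\cdot,e\rangle e
\]
is positive definite, and $Q_+e=\mu e$. For $\Re\lambda>0$ the real part of $\lambda^{-1}Q_++Z(\lambda)$ is positive definite. Therefore
\begin{equation}\label{defF}
F(\lambda)=1-2\mu\big\langle(Q_++\lambda Z(\lambda))^{-1}e,e\big\rangle
\end{equation}
is analytic in the right half-plane. Equation \eqref{pencil} has a nonzero solution if and only if $F(\lambda)=0$.

\emph{$F$ is real for $\lambda>0$.} Let $(\mathcal C\varphi)(x,z)=\overline{\varphi(-x,z)}$. Then
\[
(\nabla_k\mathcal C\varphi)(x,z)=T\,\overline{(\nabla_k\varphi)(-x,z)},\qquad T=\operatorname{diag}(-1,-1,1).
\]
For real $\lambda$ the matrix $B(\lambda)$ is real and commutes with $T$. By \eqref{defZ}, the antiunitary map $\mathcal C$ commutes with $Z(\lambda)$. It also commutes with $Q_k$, by Lemma~\ref{lemma-g}. Hence $\mathcal Ce$ is a unimodular multiple of $e$, and $\mathcal C$ commutes with $Q_+$. It follows that $F(\lambda)=\overline{F(\lambda)}$.

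\emph{A uniform bound.} For $\lambda>0$ let $\eta_\lambda=(Q_++\lambda Z(\lambda))^{-1}e$, and let $\chi_\lambda$ be the corresponding solution of \eqref{defZ}. Put $\psi_\lambda=\lambda\chi_\lambda$ and $V_\lambda=B(\lambda)\nabla_k\psi_\lambda$. Then
\begin{equation}\label{system}
Q_+\eta_\lambda+\psi_\lambda|_{\p D}=e,\qquad
(\lambda+2\omega J)V_\lambda=\nabla_k\psi_\lambda,\qquad
\int_DV_\lambda\cdot\overline{\nabla_k\varphi}\,d\xi=\lambda\langle\eta_\lambda,\varphi\rangle.
\end{equation}
Taking $\varphi=\psi_\lambda$ and real parts, we find $\norm{V_\lambda}_{L^2}^2=\Re\langle\eta_\lambda,\psi_\lambda\rangle$. Thus
\[
\langle Q_+\eta_\lambda,\eta_\lambda\rangle+\norm{V_\lambda}_{L^2}^2=\Re\langle e,\eta_\lambda\rangle,
\]
so $\eta_\lambda$ and $V_\lambda$ are bounded in $L^2$, uniformly in $\lambda>0$.

\emph{The limit $\lambda\to+\infty$.} By \eqref{system}, $\langle\eta_\lambda,\varphi\rangle=O(1/\lambda)$ for every $\varphi\in H^1(D)$. Traces are dense in $L^2(\p D)$, so $\eta_\lambda\to0$ weakly. Hence $F(\lambda)\to1$.

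\emph{The limit $\lambda\to0+$.} By \eqref{system}, $\psi_\lambda$ is bounded in $H^1(D)$. Every weak limit point of $(V_\lambda,\psi_\lambda)$ satisfies the hypotheses of Lemma~\ref{lemma-steady}. Therefore $\psi_\lambda\to0$ weakly in $H^1(D)$, and its trace tends to zero in $L^2(\p D)$. It follows that $\eta_\lambda\to Q_+^{-1}e=e/\mu$, and $F(\lambda)\to-1$.

By the intermediate value theorem, $F$ has a positive zero.
\end{proof}

\section{Liquid rings}
\label{sect-rings}

From now on $\eps=1/R$, $w=1+\eps x$ and $w'=1+\eps x'$. The points $\xi,\xi'$ range over a fixed bounded set, and $d=|\xi-\xi'|$.

\subsection*{The Newtonian kernel}

With $y=R|\theta-\theta'|\in[0,\pi R]$, the distance between two points of $\R^3$ is
\[
N=\big(d^2+ww'\ell^2\big)^{1/2},\qquad\ell=2R\sin\frac{y}{2R}\in\Big[\frac{2y}\pi,\,y\Big].
\]
On functions proportional to $e^{im\theta}$, the Newtonian potential therefore has the kernel $G_{k,\eps}(\xi,\xi')w'$, where $k=m/R$ and
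\[
G_{k,\eps}(\xi,\xi')=\frac1{2\pi}\int_0^{\pi R}\frac{\cos ky}{N}\,dy.
\]

\begin{lemma}\label{lemma-kernel}
Let $\eps\to0$. The following limits hold uniformly on each set $\{d\ge d_0>0\}$, and the constants $C$ do not depend on $\eps$.
\begin{enumerate}
\item There are constants $c_\eps$ such that $\Gamma_\eps=G_{0,\eps}w'-c_\eps$ and $\nabla_\xi\Gamma_\eps$ converge to $\Gamma_0=-\frac1{2\pi}\log d$ and $\nabla_\xi\Gamma_0$. Moreover,
\[
|\Gamma_\eps|\le C(1+|\log d|),\qquad|\nabla_\xi\Gamma_\eps|\le C/d.
\]
\item If $k_\eps\to k>0$, then $G_{k_\eps,\eps}\to\frac1{2\pi}K_0(kd)$ and $|G_{k_\eps,\eps}|\le C(1+|\log d|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_\eps=\int_1^{\pi R}dy/\ell=O(\log R)$. We have
\[
2\pi G_{0,\eps}w'=w'\int_0^1\frac{dy}N
+w'\int_1^{\pi R}\Big(\frac1N-\frac1{\sqrt{ww'}\,\ell}\Big)dy+\sqrt{w'/w}\;I_\eps.
\]
The first integral is $O(1+|\log d|)$ and the second integrand is $O(y^{-3})$. The sum of the first two terms tends to $\log(2/d)$, and the last term is $I_\eps+O(\eps\log R)$. So we take $2\pi c_\eps=I_\eps+\log2$. Next,
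\[
\nabla_\xi\Gamma_\eps=-\frac{w'}{2\pi}\int_0^{\pi R}\frac{\xi-\xi'}{N^3}\,dy
-\frac{\eps w'^2}{4\pi}\,(1,0)\int_0^{\pi R}\frac{\ell^2}{N^3}\,dy.
\]
The first term is $O(1/d)$ and tends to $-(\xi-\xi')/(2\pi d^2)$. The second is $O(\eps(\log R+|\log d|))$.

For the second statement, note that $1/N$ decreases in $y$. By the second mean value theorem, the part $y\ge L$ of the integral defining $G_{k_\eps,\eps}$ is $O(1/L)$, uniformly in $\eps$ and $d$. With $L=1$ this gives the bound. Letting $\eps\to0$ and then $L\to\infty$, we obtain the limit from
\[
\int_0^\infty\frac{\cos ky}{(d^2+y^2)^{1/2}}\,dy=K_0(kd).\qedhere
\]
\end{proof}

\subsection*{Rings in the thin limit}

Introduce the parameters $\tau'=M/(4\pi R^3)$ and $\gamma=R(\omega^2-\tau')$. Up to an additive constant, $\Phi_\Omega$ equals
\begin{equation}\label{Phi}
\int_{D'}\Gamma_\eps(\xi,\xi')\,d\xi'+\tau'W_\eps(\xi)+\gamma\Big(x+\frac{\eps x^2}2\Big),
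\qquad
W_\eps=\frac{R^3}{|X|}+\frac{r^2}2-\frac{3R^2}2.
\end{equation}
By Taylor's formula, $W_\eps\to W_0=\frac12(3x^2-z^2)$ in $C^1$ on bounded sets.

\begin{lemma}\label{lemma-limit}
Consider rings which are $\delta_j$-close to a Laplace section $D$, with $\delta_j\to0$ and cross-sections $D_j=\Theta_j(D)$. Then $\omega_j^2\to\tau$ and $g_j\circ\Theta_j\to g$ uniformly on $\p D$. For large $j$ the rings are smooth.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-kernel}, the first term of \eqref{Phi} converges, in $C^1$ on bounded sets, to the logarithmic potential of $D$. The functions $W_0$, $x$ and $1$ are linearly independent on $\p D$, since a closed curve lies in no hyperbola, line, or pair of lines. The expression \eqref{Phi} equals a constant $C_j$ on $\Theta_j(\p D)$. Linear independence forces $(\tau'_j,\gamma_j,C_j)$ to converge, and by \eqref{PD} the limit is $(\tau,0,C_D)$.

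Hence $\omega_j^2=\tau'_j+\eps_j\gamma_j\to\tau$, and $P_j\to P_D$ in $C^1$ on bounded sets. The normals converge uniformly, and so do the functions $g_j\circ\Theta_j$.

For large $j$ we have $g_j>0$, so the boundary is a regular level set of $P_j\in C^{1,\alpha}$, where $0<\alpha<1$. The Newtonian potential of a $C^{l,\alpha}$ domain is $C^{l+1,\alpha}$ in the closure of that domain. Induction on $l$ gives smoothness.
\end{proof}

\subsection*{Existence of Laplace's rings}

\begin{proposition}\label{prop-existence}
Let $D$ be the ellipse with semi-axes $a>b$. Put $q=(a-b)/(a+b)$, and suppose that
\begin{equation}\label{nondeg}
c_*\ne\frac{1+q^l}{2l}\qquad\text{for all integers }l\ge3.
\end{equation}
Then for every large $R$ there is a ring of radius $R$, with $M>0$, which is $\delta(R)$-close to $D$, and $\delta(R)\to0$ as $R\to\infty$. Condition \eqref{nondeg} excludes only a discrete set of ratios $a/b$.
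\end{proposition}

\begin{proof}
Let $\xi_0(\phi)=(a\cos\phi,b\sin\phi)$. For a continuous even $2\pi$-periodic function $f$ with $\norm f_\infty<1/2$, put $\xi_f=(1+f)\xi_0$ and let $D_f$ be the domain bounded by this curve. Let $P$ be the function \eqref{Phi} for $D'=D_f$, minus a constant $C$. We have to solve
\[
\mathcal F_\eps(f,\tau',\gamma,C):=P\circ\xi_f=0
\]
in the space of continuous even functions. The same formula defines $\mathcal F_0$, which vanishes at $(0,\tau,0,C_D)$.

For any two such functions $f_1,f_2$ one has $|\xi_{f_1}(\phi)-\xi_{f_2}(\phi')|\ge\frac b2|e^{i\phi}-e^{i\phi'}|$. By Lemma~\ref{lemma-kernel}, the kernels $\Gamma_\eps(\xi_{f_1}(\phi),\xi_{f_2}(\phi'))$ are therefore integrable in $\phi'$, uniformly in $\phi,f_1,f_2,\eps$, and they are continuous away from $\phi=\phi'$. It follows that $\mathcal F_\eps$ is of class $C^1$, with
\[
(\p_f\mathcal F_\eps)\dot f=\big(\nabla P(\xi_f)\cdot\xi_0\big)\dot f
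+ab\int_0^{2\pi}\Gamma_\eps\big(\xi_f(\cdot),\xi_f(\phi')\big)(1+f(\phi'))\dot f(\phi')\,d\phi'.
\]
It also follows that $\mathcal F_\eps\to\mathcal F_0$ in $C^1$ near $(0,\tau,0,C_D)$.

At that point, $\p_f\mathcal F_0=-ab(c_*-\mathcal S)$ by \eqref{ellipse}, where $\mathcal S$ is the compact operator with kernel $-\frac1{2\pi}\log|\xi_0(\phi)-\xi_0(\phi')|$. The identity
\[
|\xi_0(\phi)-\xi_0(\phi')|=\frac{a+b}2\,|e^{i\phi}-e^{i\phi'}|\,|1-qe^{-i(\phi+\phi')}|
\]
gives $\mathcal S\cos l\phi=\frac{1+q^l}{2l}\cos l\phi$ for $l\ge1$. Restrict $f$ to the closed subspace where the Fourier coefficients of orders $0,1,2$ vanish. By \eqref{nondeg}, the operator $c_*-\mathcal S$ is invertible there. The derivatives of $\mathcal F_0$ in $\tau',\gamma,C$ are
\[
\frac{3a^2-b^2}4+\frac{3a^2+b^2}4\cos2\phi,\qquad a\cos\phi,\qquad-1,
\]
and they span the three missing directions. The implicit function theorem yields solutions converging to $(0,\tau,0,C_D)$ as $\eps\to0$. Since $\tau>0$, both $M$ and $\omega^2=\tau'+\eps\gamma$ are positive.

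Finally, $P\to P_D$ in $C^1$ on bounded sets, and $\nabla P_D(\xi_0)\cdot\xi_0=-abc_*\ne0$. The equation $P\circ\xi_f=0$ then shows that $f\in C^1$ and $f\to0$ in $C^1$. A radial interpolation provides $\Theta$.

For $a/b$ in a bounded interval, $c_*$ is bounded below, so only finitely many $l$ can violate \eqref{nondeg}. Each gives a rational equation for $a/b$. This equation is nontrivial, since it fails at $a=b$.
\end{proof}

\section{Linear instability of thin rings}
\label{sect-linear}

\subsection*{Linearization at a ring}

Complex conjugation maps $(m,\lambda)$ to $(-m,\bar\lambda)$, so we may take $m>0$. For solutions proportional to $e^{\lambda t+im\theta}$, the system \eqref{lin} is exactly \eqref{mode}, with
\[
\eps=1/R,\qquad k=m/R,\qquad Q=Q^{(m)}:=g-S^{(m)}.
\]
Here $g$ is the surface gravity of the ring, and $S^{(m)}$ is the self-adjoint operator on $L^2(\p D',w\,ds)$ with kernel $G_{k,\eps}$. The Dirichlet principle for the single layer potential gives
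\[
\langle S^{(m)}\eta,\eta\rangle=\sup_{\varphi\in C_c^\infty(\{x>-R\})}
\Big\{2\Re\langle\eta,\varphi\rangle-\int\Big(|\nabla\varphi|^2+\frac{k^2}{w^2}|\varphi|^2\Big)w\,d\xi\Big\}.
\]
Therefore
\begin{equation}\label{monotone}
Q^{(m')}\ge Q^{(m)}\qquad\text{for }m'\ge m\ge1.
\end{equation}

Given domains $D_j=\Theta_j(D)$ with $\Theta_j\to\mathrm{id}$ in $C^1$, and numbers $\eps_j\to0$, we identify $L^2(\p D_j,w\,ds)$ with $L^2(\p D,ds)$ by the unitary map $\eta\mapsto\varrho_j^{1/2}\,\eta\circ\Theta_j$. The Jacobian $\varrho_j$ tends to $1$ uniformly.

\begin{lemma}\label{lemma-Q}
For rings as in Lemma~\ref{lemma-limit} and integers $m_j$ with $m_j/R_j\to k>0$, one has $Q^{(m_j)}\to Q_k$ in operator norm.
\end{lemma}

\begin{proof}
The multiplication operators converge by Lemma~\ref{lemma-limit}. By Lemma~\ref{lemma-kernel}, the transported kernels of $S^{(m_j)}$ converge to the kernel of $S_k$ off the diagonal. They are bounded by $C(1+|\log d|)$, which is square integrable on $\p D\times\p D$. So they converge in the Hilbert--Schmidt norm.
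\end{proof}

\subsection*{Unstable eigenvalues for $R\gg1$}

\begin{proposition}\label{prop-persist}
Consider a sequence of problems \eqref{mode} with data $D_j=\Theta_j(D)$, $\eps_j$, $k^{(j)}$, $\omega_j$, $Q_j$. Suppose that $\Theta_j\to\mathrm{id}$ in $C^1$ and
\[
\eps_j\to0,\qquad k^{(j)}\to k\in(k_2,k_1),\qquad\omega_j\to\sqrt\tau,\qquad\norm{Q_j-Q_k}\to0.
\]
Then, for large $j$, the $j$-th problem has exactly one growing mode, up to a constant factor. Its eigenvalue tends to $\Lambda(k)$.
\end{proposition}

\begin{proof}
For large $j$ the self-adjoint operator $Q_j$ is invertible, with a one-dimensional negative subspace. So there is at most one growing mode, by Lemma~\ref{lemma-count}.

Fix a closed disc $\mathcal B$ centered at $\Lambda(k)$ and contained in the right half-plane. Pull \eqref{defZ} back to $D$ by $\Theta_j$. The coefficients of the form on the left, and the weight on the right, converge uniformly to those of the cylinder, uniformly in $\lambda\in\mathcal B$. The limiting form is coercive on $H^1(D)$, uniformly in $\lambda\in\mathcal B$. Hence $Z_j(\lambda)\to Z(\lambda)$ in norm, uniformly on $\mathcal B$.

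With $e$ and $\mu$ as in the proof of Proposition~\ref{prop-cylinder}, the functions
\[
F_j(\lambda)=1-2\mu\Big\langle\big(Q_j+2\mu\langle\cdot,e\rangle e+\lambda Z_j(\lambda)\big)^{-1}e,\,e\Big\rangle
\]
are thus defined and analytic on $\mathcal B$ for large $j$. They converge uniformly to the function \eqref{defF}. That function vanishes at $\Lambda(k)$ and is not identically zero. By Hurwitz's theorem, $F_j$ has a zero $\lambda_j\to\Lambda(k)$. Then $Q_j+\lambda_jZ_j(\lambda_j)$ has a nontrivial kernel, which gives the growing mode.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-linear}]
Applying Proposition~\ref{prop-persist} to the cylinder itself, with varying $k$, shows that $\Lambda$ is continuous.

Suppose that the first assertion fails for every $\delta$. Then it fails for a sequence of rings as in Lemma~\ref{lemma-limit} and integers $m_j>0$ with $m_j/R_j\to k\in K$. By Lemmas~\ref{lemma-limit} and~\ref{lemma-Q}, Proposition~\ref{prop-persist} applies. Together with the continuity of $\Lambda$, it gives a contradiction.

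For the second assertion, take any sequence of rings as in Lemma~\ref{lemma-limit}, and let $m_j=\lceil(k_1+\nu)R_j\rceil$. By Lemmas~\ref{lemma-k1} and~\ref{lemma-Q}, the operator $Q^{(m_j)}$ is positive definite for large $j$. By \eqref{monotone}, so is $Q^{(m)}$ for every $m\ge m_j$. Lemma~\ref{lemma-count} excludes growing modes for these $m$.
\end{proof}

\section{Nonlinear instability}
\label{sect-nonlinear}

We fix a smooth ring $\Omega$ with $g>0$ which has a growing mode. By Lemma~\ref{lemma-limit} and Theorem~\ref{thm-linear}, this covers every ring sufficiently close to a Laplace section. Let $\Sigma=\p\Omega$ and $Q=g-S$. We follow the bootstrap scheme of \cite{GS,FSV}.

\subsection*{The linearized group}

Let $\mathcal X$ be the space of pairs $(u,\eta)\in L^2(\Omega)^3\times L^2(\Sigma)$ with $\div u=0$; no boundary condition is imposed on $u$. Let $\Pi$ be the orthogonal projection onto divergence-free fields, whose kernel is $\nabla H^1_0(\Omega)$. Let $\mathcal H$ denote harmonic extension from $\Sigma$ to $\Omega$. Then \eqref{lin} reads $\p_t\zeta=\mathcal L\zeta$, where
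\[
\mathcal L(u,\eta)=\big(-2\omega\Pi Ju-\nabla\mathcal HQ\eta,\ u\cdot n\big)
\]
on the domain given by $\eta\in H^{1/2}(\Sigma)$ and $u\cdot n\in L^2(\Sigma)$.

\begin{lemma}\label{lemma-group}
The operator $\mathcal L$ generates a strongly continuous group on $\mathcal X$. It has an eigenvalue $\lambda_*$ with a smooth eigenvector such that $\sigma=\Re\lambda_*>0$ and, for every $\sigma'>\sigma$,
\[
\norm{e^{t\mathcal L}}\le C_{\sigma'}e^{\sigma't},\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
Give $L^2(\Sigma)$ the weight $g$. The operator $\eta\mapsto\nabla\mathcal H(g\eta)$, defined on $H^{1/2}(\Sigma)$, is closed, and its adjoint is $u\mapsto u\cdot n$. Thus $\mathcal L$ is the sum of a skew-adjoint operator and the operator $(u,\eta)\mapsto(\nabla\mathcal HS\eta,0)$. The latter is compact, because $S$ maps $L^2(\Sigma)$ to $H^1(\Sigma)$.

A compact perturbation of the generator does not change the essential growth bound. If the growth bound exceeds the essential one, it is the real part of an eigenvalue; see \cite[Section IV.2]{EN} for both facts. Here the essential growth bound is at most zero, while the growth bound is positive since there is a growing mode.

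For an eigenvector, $\psi\in H^1(\Omega)$ solves the strongly elliptic equation $\div(B(\lambda_*)\nabla\psi)=0$ with conormal derivative $-\lambda_*\eta$. Also $\eta=(\psi+S\eta)/g$ on $\Sigma$. These two relations raise the Sobolev regularity of $\eta$ by one at each step, which proves smoothness.
\end{proof}

\subsection*{The nonlinear remainder}

Fix a smooth cutoff $\vartheta$ which equals $1$ near $0$ and has small support. For $\eta$ small in $C^1(\Sigma)$, define a diffeomorphism $Y$ by
\[
Y(X+tn(X))=X+\big(t+\vartheta(t)\eta(X)\big)n(X),\qquad X\in\Sigma,
\]
near $\Sigma$, and let $Y$ be the identity elsewhere. The liquid occupies $\Omega_\eta=Y(\Omega)$. We define $u$ by
\begin{equation}\label{piola}
v\circ Y=Au,\qquad A=\frac{DY}{\det DY}.
\end{equation}
By the Piola identity, $\div v=0$ is equivalent to $\div u=0$.

\begin{lemma}\label{lemma-remainder}
If $\zeta=(u,\eta)$ describes a smooth solution of \eqref{euler} and $\rho=\norm u_{C^1}+\norm\eta_{C^2}$ is small, then
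\[
\norm{\p_t\zeta-\mathcal L\zeta}_0\le C\rho^{4/3}.
\]
\end{lemma}

\begin{proof}
The kinematic condition is $\p_t\eta=u\cdot n/\det DY$. Hence $\p_t\eta=u\cdot n+O(\rho^2)$ and $\norm{\p_t\eta}_{C^1}\le C\rho$.

Let $\psi=p-\Phi_{\Omega_\eta}+C$, as in \eqref{lin}. The boundary value of $\psi\circ Y$ is
\[
\psi_\Sigma(X)=C-\Phi_{\Omega_\eta}(X+\eta n).
\]
We claim that
\begin{equation}\label{trace}
\norm{\psi_\Sigma-Q\eta}_{H^{1/2}(\Sigma)}\le C\rho^{4/3}.
\end{equation}
Take $\alpha=5/6$, and put $U=\Phi_{\Omega_\eta}-\Phi_\Omega$, so that $\psi_\Sigma=-(P+U)(X+\eta n)$. Since $P\in C^{1,\alpha}$ near $\Sigma$, we have $P(X+\eta n)=-g\eta+O(\rho^{1+\alpha})$. In normal coordinates,
\[
U(X+\eta n)=\int_\Sigma\int_0^{\eta(X')}\frac{(1+O(t))\,dt\,dS(X')}{4\pi\,|X+\eta(X)n(X)-X'-tn(X')|}.
\]
The distance in the denominator is at least $c|X-X'|$, and it differs from $|X-X'|$ by $O(\rho)$. Replacing it by $|X-X'|$ changes the kernel by $O(\min\{|X-X'|^{-1},\rho|X-X'|^{-2}\})$. Thus $U(X+\eta n)=S\eta+O(\rho^2|\log\rho|)$, and
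\[
\norm{\psi_\Sigma-Q\eta}_{L^\infty}\le C\rho^{1+\alpha}.
\]
Next, $U$ is the potential of a bounded density supported within distance $\rho$ of $\Sigma$. So $|\nabla U|\le C\rho|\log\rho|$, and $\nabla(P+U)(X+\eta n)=-gn+O(\rho^\alpha)$. The normal component of the tangential derivative of $X+\eta n$ is the tangential derivative of $\eta$, which is $O(\rho)$. Hence $\norm{\psi_\Sigma}_{H^1}\le C\rho^\alpha$. Also $\norm{Q\eta}_{H^1}\le C\rho$. Interpolation between $L^2$ and $H^1$ gives \eqref{trace}.

Composing \eqref{euler} with $Y$ and multiplying by $DY^T$, we obtain
\[
DY^T\Big(A\p_tu+2\omega JAu+(\p_tA)u+D(Au)\,DY^{-1}(Au-\p_tY)\Big)+\nabla(\psi\circ Y)=0.
\]
The last two terms in the parentheses are $O(\rho^2)$, and $DY,A=I+O(\rho)$. Apply $\Pi$, using $\Pi\p_tu=\p_tu$ and $\Pi\nabla(\psi\circ Y)=\nabla\mathcal H\psi_\Sigma$. This gives
\[
\norm{\p_tu+2\omega\Pi Ju+\nabla\mathcal H\psi_\Sigma}_{L^2}\le C\rho\norm{\p_tu}_{L^2}+C\rho^2.
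\]
With \eqref{trace}, this first yields $\norm{\p_tu}_{L^2}\le C\rho$, and then the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nonlinear}]
If $\norm\zeta_s\le1$, then $\rho\le C\norm\zeta_4\le C\norm\zeta_0^{1-4/s}$. When $\norm\zeta_0$ is also small, Lemma~\ref{lemma-remainder} gives
\begin{equation}\label{superlinear}
\norm{\p_t\zeta-\mathcal L\zeta}_0\le C\norm\zeta_0^{1+\kappa},
\qquad 1+\kappa=\frac43\Big(1-\frac4s\Big)>1.
\end{equation}
Lemma~\ref{lemma-group} provides a real smooth solution $\zeta_*(t)$ of the linearized equation with
\[
e^{\sigma t}\le\norm{\zeta_*(t)}_0\le C_0e^{\sigma t}.
\]
Take $\zeta(0)=\delta\zeta_*(0)$, and fix $\sigma'\in(\sigma,(1+\kappa)\sigma)$. As long as \eqref{superlinear} holds and $\norm{\zeta(t)}_0\le2C_0\delta e^{\sigma t}$, Duhamel's formula gives
\[
\norm{\zeta(t)-\delta\zeta_*(t)}_0
\le C\int_0^te^{\sigma'(t-t')}(\delta e^{\sigma t'})^{1+\kappa}\,dt'
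\le C_1(\delta e^{\sigma t})^{1+\kappa}.
\]
Choose $c_0>0$ so small that $C_1c_0^\kappa\le1/2$ and that \eqref{superlinear} holds whenever $\norm\zeta_s\le1$ and $\norm\zeta_0\le c_0$. Define $T_\delta$ by $\delta e^{\sigma T_\delta}=c_0$.

Suppose that a smooth solution satisfies $\norm\zeta_s\le1$ and $\norm\zeta_0\le c_0/4$ on $[0,T_\delta]$. By continuity, the estimate above holds on this whole interval. It gives $\norm{\zeta(T_\delta)}_0\ge c_0/2$, a contradiction. This proves the theorem with $c=c_0/4$.
\end{proof}

\end{document}
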